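# The time constant of high-dimensional first passage percolation in all directions, with relative error $d^{-2+o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the time constant of first passage percolation on $\mathbb Z^d$ agrees with an explicit norm up to a relative error between $c/d^2$ and $(\log d)^A/d^2$, simultaneously in all directions. The weights need only have some positive moment and a distribution function of polynomial type at $0$. Previously the leading term was known along the axis and the diagonal, for weights with a positive finite density at $0$. As consequences we obtain the lower-order terms in the theorem of Dhar and Auffinger–Tang, and we identify the whole limit shape as $d\to\infty$.

## 1. Introduction

Give the edges of $\mathbb Z^d$ i.i.d. weights $\tau_e\ge0$ whose distribution function $F$ does not depend on $d$. Let $T(\gamma)$ be the total weight of a path $\gamma$, and let $T(x,y)$ be the infimum of $T(\gamma)$ over paths from $x$ to $y$. The time constant and the limit shape are
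$$\mu(x)=\lim_{k\to\infty}\frac{T(0,\lfloor kx\rfloor)}{k},\qquad \mathcal B=\{x\in\mathbb R^d:\mu(x)\le1\}.$$

### Previous results

Suppose that $\mathbb E\tau_e<\infty$ and that, for some $a\in(0,\infty)$,
$$F(t)/t=a+O(1/|\log t|)\qquad(t\downarrow0).\tag{1}$$

**The axis.** Under somewhat stronger assumptions, Kesten [13] showed that $\mu(e_1)$ has order $(\log d)/d$. The sharp asymptotic formula is
$$\mu(e_1)=(1+o(1))\frac{\log d}{2ad}.\tag{2}$$
It is due to Dhar [9] for exponential weights and to Auffinger and Tang [2, 3] in general. The paper [3] corrects the proof of the upper bound in [2]. Martinsson [16] observed that the rate in (1) can be dropped by stochastic comparison.

**The diagonal.** Martinsson [16] proved that
$$\mu(1,\dots,1)\to\frac{\sqrt{\alpha_*^2-1}}{2a},\qquad\text{where }\coth\alpha_*=\alpha_*>0.\tag{3}$$
This matches lower bounds of Dhar [8], Couronné, Enriquez and Gerin [6], and [2].

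**One-sided bounds.** Further lower bounds on $\mu$ were given by Janson [12] and by Kumar and Dhar [14].

To my knowledge, no second term in (2) was known. Nor was there an asymptotic formula valid uniformly in the direction, or a sharp asymptotic formula when $F(t)\sim at^\alpha$ with $\alpha\ne1$.

### New results

We make two assumptions.

**(H1)** $\mathbb E\tau_e^\delta<\infty$ for some $\delta>0$.

**(H2)** $F(t)>0$ for $t>0$, and for some $K>1$,
$$1<\liminf_{t\downarrow0}\frac{F(Kt)}{F(t)}\le\limsup_{t\downarrow0}\frac{F(Kt)}{F(t)}<\infty.$$

Condition (H2) holds whenever $F$ is regularly varying at $0$ with positive index, and in particular under (1).

Let $\phi(\lambda)=\mathbb Ee^{-\lambda\tau_e}$. For $\theta\in\mathbb R^d$ define
$$S(\theta)=2\sum_{i=1}^d\cosh\theta_i,\qquad z(\theta)=\frac{2}{S(\theta)+\sqrt{S(\theta)^2-4(2d-1)}},\qquad \lambda(\theta)=\phi^{-1}(z(\theta)),$$
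and put
$$\nu(x)=\sup_{\theta\in\mathbb R^d}\frac{\theta\cdot x}{\lambda(\theta)}.$$

**Theorem 1.** *Assume (H1) and (H2). There are $c,A,d_0>0$, depending only on $F$, such that for all $d\ge d_0$ and all $x\in\mathbb R^d$,*
$$\Big(1+\frac c{d^2}\Big)\nu(x)\le\mu(x)\le\Big(1+\frac{(\log d)^A}{d^2}\Big)\nu(x).$$
*If $F(t)\sim at$ with $a\in(0,\infty)$, one can take $A=12$.*

The inequality $\nu\le\mu$ is the classical first moment method applied to non-backtracking paths. The main new statement is the upper bound. The lower bound shows that its exponent $2$ is optimal in every direction. We do not determine whether the logarithmic factor is needed.

**Corollary 2 (the axis).** *Assume (H1) and let $a\in(0,\infty)$. Let $w=w_d$ solve $we^w=2d/e$.*

*(a) Under (1),*
$$2ad\,\mu(e_1)=\log d-\log\log d+O(1).$$

*(b) If (1) holds with $o$ in place of $O$, then*
$$2ad\,\mu(e_1)=\log d-\log\log d+\log2-1+o(1).$$

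*(c) If $F(t)=at+a_2t^2+O(t^3)$, as for exponential and uniform weights, then*
$$2ad\,\mu(e_1)=w+\frac{w^2}{2d(w+1)}\Big(2-\frac{2a_2}{a^2}+\frac w{w+1}\Big)+O\Big(\frac{(\log d)^{13}}{d^2}\Big).$$

**Corollary 3 (the shape).** *Assume (H1) and $F(t)\sim at^\alpha$ with $a,\alpha\in(0,\infty)$. Then, uniformly in $x$,*
$$\mu(x)=(1+o(1))\sup_\theta\frac{\theta\cdot x}{\big(a\Gamma(1+\alpha)S(\theta)\big)^{1/\alpha}}.$$
*In particular, $\mu(e_1)\sim(2a\Gamma(1+\alpha)d)^{-1/\alpha}\log d$. If $\alpha=1$, then $(2a-o(1))\mathcal O_d\subset\mathcal B\subset(2a+o(1))\mathcal O_d$, where $\mathcal O_d$ is the Orlicz ball*
$$\mathcal O_d=\Big\{y\in\mathbb R^d:\sum_{i=1}^d\Big(y_i\operatorname{arsinh}y_i-\sqrt{1+y_i^2}\Big)\le0\Big\}.$$

Formulas (2) and (3) correspond to two boundary points of $\mathcal O_d$. For (3), the point is $(\sinh\alpha_*)(1,\dots,1)$.

### Method

We plant a random fast path, the *spine*, of length about $e^{\sqrt d}$ in the environment. We then show that planting changes the law of the environment by an exponentially small amount. So the original environment already contains an equally fast path.

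The spine is built from blocks of length $d^{2-o(1)}$, which is the scale on which unit squares begin to offer shortcuts. A feedback rule keeps its log-likelihood within $o(d)$ of a line of slope $d^{-2+o(1)}$. A second path that leaves the spine for a whole block then pays $e^{-cd}$ to return, and can gain only $e^{o(d)}$ by doing so.

Several ingredients have precedents:

- Second moment arguments in high-dimensional first passage percolation go back to Kesten [13] and Fill and Pemantle [10].
- Planting is the size-biasing of Lyons, Pemantle and Peres [15]. Taking a first moment conditionally on the planted path appears in Birkner's work on polymers [4], and a related idea is used in [16].
- Confinement to a strip is suggested by the front heuristics of Brunet and Derrida [5].
- The final slab argument follows Hammersley and Welsh [11].

**Conventions.** Constants $c,C,c_1>0$ depend only on $F$, and $c,C$ may change from line to line. The dimension $d$ is always sufficiently large, depending only on $F$. All $o(1)$ terms refer to $d\to\infty$ and are uniform in $\theta$, unless stated otherwise.

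## 2. Preliminaries

### Detours

As in Cox and Durrett [7], consider the $d-1$ edge-disjoint paths $v,\ v+e_j,\ v+e_j+e_i,\ v+e_i$, for $j\ne i$. By (H1), the fastest of them takes time more than $s$ with probability at most $(Cs^{-\delta})^{d-1}$. Its time therefore has $L^2$ norm at most $C$.

Hence $\mathbb ET(0,x)\le C|x|_1$. The subadditive ergodic theorem gives, as usual (see [1, Chapter 2]), a seminorm $\mu$ such that $T(0,x_k)/k\to\mu(x)$ in $L^1$ for deterministic $x_k\in\mathbb Z^d$ with $x_k/k\to x$.

Suppose $v'\ge v$ coordinatewise. Concatenating detours gives a random path $\pi(v,v')$ from $v$ to $v'$ with $3|v'-v|_1$ steps. It lies in $v+\mathbb Z_+^d$, is determined by the weights there, and satisfies
$$\|T(\pi(v,v'))\|_{L^2}\le C|v'-v|_1.\tag{4}$$

### Tilted weights

Iterating (H2) gives $0<\beta_0\le\beta<\infty$ such that
$$c(t/s)^{\beta_0}\le F(t)/F(s)\le C(t/s)^\beta\qquad(0<s\le t\le1).\tag{5}$$
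Since $F\le1$, the upper bound holds for all $0<s\le t$. If $F(t)\sim at$, we can take $\beta=1$. By (5), $F(0)=0$. So $\phi$ is a smooth decreasing bijection from $(0,\infty)$ to $(0,1)$ with $\phi'<0$.

**Lemma 4.** *Let $\lambda\ge1$, let $t$ have law $e^{-\lambda t}F(dt)/\phi(\lambda)$, and put $X=\lambda t$. Then*
$$c\lambda^{-\beta}\le\phi(\lambda)\le C\lambda^{-\beta_0},\qquad c\le\mathbb EX\le C,\qquad\operatorname{Var}X\ge c,$$
*and $\mathbb Ee^{sX}\le C(1-s)^{-\beta}$ for $0\le s<1$.*

*Proof.* We have
$$\phi(\lambda)=\int_0^\infty e^{-y}F(y/\lambda)\,dy.\tag{6}$$
Together with (5), this gives $\phi(\lambda)\ge e^{-1}F(1/\lambda)$ and $\phi((1-s)\lambda)\le C(1-s)^{-\beta}F(1/\lambda)$. The bounds on $\phi$ and on $\mathbb Ee^{sX}=\phi((1-s)\lambda)/\phi(\lambda)$ follow, and so does $\mathbb EX\le C$.

By (5), there is a constant $K'>1$ with $F(t/K')\le F(t)/2$ for all $t\le1$. The events $\{1/K'<X\le1\}$ and $\{X\le1/(2K')\}$ then each have probability at least $c$. This gives the remaining lower bounds. ∎

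### Critical vectors

Write $\psi=-\log z$. The definition of $z$ gives
$$S=\frac1z+(2d-1)z,\qquad z\le\frac1{2d-1},\qquad1\le zS\le1+\frac1d.\tag{7}$$
In particular, $\inf_\theta\lambda(\theta)=\lambda(0)\to\infty$ as $d\to\infty$.

Call $\theta\ne0$ *critical* if $s=1$ minimizes $\lambda(s\theta)/s$ over $s>0$. This ratio tends to infinity as $s\to0$. By Lemma 4, $\lambda(s\theta)$ grows exponentially in $s$, so the ratio also tends to infinity as $s\to\infty$. Thus every ray from the origin contains a critical vector.

**In Sections 2–8 we fix a critical vector $\theta$.** By symmetry, assume $\theta_1\ge\dots\ge\theta_d\ge0$. Write $S,z,\lambda$ for the values at $\theta$. Let $X$ be as in Lemma 4 and put $h=\mathbb EX\in[c,C]$. We call $\theta\cdot x$ the *height* of $x$.

**Lemma 5.** *We have $\theta\cdot\nabla\psi(\theta)=h$ and*
$$S\le Cd,\qquad c/d\le z\le1/d,\qquad1\le\lambda\le d^C,\qquad e^{\theta_1}\le Cd/\log d.$$
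*In particular, $\theta_1\le\log d$.*

*Proof.* Criticality gives $\theta\cdot\nabla\lambda=\lambda$. Differentiating $\psi=-\log\phi(\lambda)$ yields $\theta\cdot\nabla\psi=-\lambda\phi'(\lambda)/\phi(\lambda)=h$. Differentiating the identity in (7) now gives
$$2\sum_i\theta_i\sinh\theta_i=\big(z^{-1}-(2d-1)z\big)h\le hS.$$
Since $h\le C$, we have $y\sinh y\ge(h+1)\cosh y-C$ for all real $y$. So the left side is at least $(h+1)S-Cd$, and $S\le Cd$.

It follows that $\theta_1\sinh\theta_1\le Cd$, whence $e^{\theta_1}\le Cd/\log d$. The bounds on $z$ and $\lambda$ follow from (7) and Lemma 4. ∎

We fix the parameters
$$L=\Big\lfloor\frac{d^2}{(\log d)^{4\beta+6}}\Big\rfloor,\quad W=\frac d{\log d},\quad\Delta=\log d,\quad N=\lceil e^{\sqrt d}\rceil,\quad n=NL.$$

## 3. Tilted non-backtracking paths

A path is *non-backtracking* if no step is the reverse of the preceding step. A *weighted path* of length $k$ is a path $\gamma=(\gamma_0,\dots,\gamma_k)$ together with numbers $t_1,\dots,t_k\ge0$. For such a path put
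$$T_i=t_1+\dots+t_i,\qquad V_i=\lambda T_i-\theta\cdot(\gamma_i-\gamma_0),\qquad V=V_k.$$
The quantity $V$ is additive under concatenation.

On weighted non-backtracking paths of length $k$ from $0$, define the measure
$$M_k(\gamma,dt)=e^{-V}F(dt_1)\cdots F(dt_k).$$
It gives the path $\gamma$ mass $z^ke^{\theta\cdot\gamma_k}$. Given $\gamma$, the variables $\lambda t_i$ are independent copies of $X$.

Let $\mathcal N_k(x)$ be the number of non-backtracking paths of length $k$ from $0$ to $x$. Put
$$g_k(x)=z^ke^{\theta\cdot x}\mathcal N_k(x),\qquad m_k=\sum_xg_k(x).$$
Thus $m_k$ is the total mass of $M_k$. Let $\Pi=M_L/m_L$.

**Lemma 6.**

*(a) Uniformly in $k\ge0$, $m_k=1+o(1)$. In particular, $1/2\le m_k\le2$.*

*(b) For all $k$ and $x$, $g_k(x)\le Ce^{-c_1\min(k,d)}$.*

*(c) For $k\ge1$ and $y>0$,*
$$M_k(|\theta\cdot\gamma_k-hk|>y)+M_k(|\lambda T_k-hk|>y)\le C\exp\Big(-c\min\Big\{\frac{y^2}{k\log^2d},\frac y{\log d}\Big\}\Big).$$

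*(d) Both $\Pi(V\ge\Delta)$ and $\Pi(V\le\Delta)$ equal $1/2+o(1)$.*

*Proof.* (a) For a step $u\in\{\pm e_1,\dots,\pm e_d\}$, put $r(u)=1-ze^{-\theta\cdot u}$. By (7),
$$\sum_{u'}ze^{\theta\cdot u'}r(u')=1-z^2,\qquad\sum_{u'\ne-u}ze^{\theta\cdot u'}r(u')=r(u).\tag{8}$$
By induction, for $k\ge1$ the sum of $z^ke^{\theta\cdot\gamma_k}r(\gamma_k-\gamma_{k-1})$ over non-backtracking paths equals $1-z^2$. Lemma 5 gives $r(u)=1-O(1/\log d)$, which proves (a).

The same proof applies with $(1+s)\theta$ and $z((1+s)\theta)$ in place of $\theta$ and $z$ when $|s|\le1/\log d$, because then $|s|\theta_1\le1$. We use this in (c).

(b) First let $k\le d/2$. Consider the random walk whose steps are i.i.d. with law $e^{\theta\cdot u}/S$. Then $g_k(x)$ is at most $(zS)^k\le e$ times the probability that this walk is at $x$ at time $k$.

Each $e_i$ has probability at least $1/S$. So the step law is a mixture in which the uniform law on $\{e_1,\dots,e_d\}$ has weight $q=d/S\ge c$. A sum of $j\le d/2$ such uniform steps takes any given value with probability at most $j!/d^j\le2^{-j}$. Condition on which steps are uniform and on the values of the others. This gives $g_k(x)\le e(1-q/2)^k$.

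For $k>k_0=\lfloor d/2\rfloor$, use $g_k(x)\le m_{k-k_0}\max_yg_{k_0}(y)$.

(c) For $|s|\le1/\log d$, let
$$\chi_1(s)=\psi((1+s)\theta)-\psi(\theta),\qquad\chi_2(s)=\log\mathbb Ee^{sX}.$$
By the remark at the end of (a), uniformly in $k$ and in $|s|,|s'|\le1/\log d$,
$$\int e^{s\theta\cdot\gamma_k+s'\lambda T_k}\,dM_k=(1+o(1))e^{k\chi_1(s)+k\chi_2(s')}.\tag{9}$$
Both $\chi_1$ and $\chi_2$ vanish at $0$ and have derivative $h$ there.

By Lemma 4, the first three derivatives of $\chi_2$ are bounded. For $\chi_1$, write $\psi=\Psi(\log S)$, where
$$\Psi(y)=y+\log\frac{1+\sqrt{1-4(2d-1)e^{-2y}}}2.$$
The first three derivatives of $\Psi$ are bounded on $y\ge\log(2d)$. Up to an additive constant, $s\mapsto\log S((1+s)\theta)$ is the cumulant generating function of a variable bounded in absolute value by $\log d$. Hence $|\chi_1^{(j)}|\le C\log^jd$ for $j=1,2,3$.

In particular, $\chi_i(s)\le hs+Cs^2\log^2d$ for $i=1,2$. Chernoff's inequality and (9) give (c).

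(d) Letting $k\to\infty$ in (9) exhibits $\chi_1$ as a limit of convex functions. Thus
$$\sigma^2:=\chi_1''(0)+\chi_2''(0)\ge\operatorname{Var}X\ge c.$$
Fix $y\in\mathbb R$ and take $s=y/(\sigma\sqrt L)$. By (9) and Taylor's formula,
$$\int e^{sV}d\Pi=(1+o(1))\exp\big(y^2/2+O(|y|^3L^{-1/2}\log^3d)\big)\to e^{y^2/2}.$$
So $V/(\sigma\sqrt L)$ converges in law to a standard normal variable, along any sequence of critical vectors with $d\to\infty$. Since $\Delta/(\sigma\sqrt L)\to0$, (d) follows. ∎

Let $\Phi\ge0$ be a translation-invariant function of the weighted subpath between indices $i$ and $j$. Dropping the non-backtracking constraint at these two indices gives
$$\int\Phi\,dM_k\le m_im_{k-j}\int\Phi\,dM_{j-i}\le4\int\Phi\,dM_{j-i}.\tag{10}$$

## 4. The lower bound in Theorem 1

Give a non-backtracking path of length $k\ge1$ from $0$ the mass $z^ke^{\theta\cdot\gamma_k}r(\gamma_k-\gamma_{k-1})$. Let $\Sigma_k\le1$ be the total mass of the self-avoiding ones.

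By (8), the non-backtracking four-step extensions of a path have the same total mass as the path itself. Among them are the $(2d-1)(2d-2)$ extensions that go around a unit square. These are not self-avoiding. Since $1/2\le r\le1$, each carries at least a fraction $z^4/2$ of the mass. As $z\ge c/d$, we get
$$\Sigma_{k+4}\le(1-cd^{-2})\Sigma_k.$$

For $0\le s\le1/2$, Jensen's inequality gives $\mathbb Ee^{sX}\le(\mathbb Ee^{X/2})^{2s}\le e^{Cs}$. Let $s$ be a sufficiently small constant multiple of $d^{-2}$. Summing over self-avoiding paths from $0$, we get for every $x\in\mathbb Z^d$
$$\mathbb Ee^{\theta\cdot x-(1-s)\lambda T(0,x)}\le1+2\sum_{k\ge1}e^{Csk}\Sigma_k<\infty.$$
The bound does not depend on $x$. By Jensen's inequality, $\theta\cdot x-(1-s)\lambda\,\mathbb ET(0,x)$ is bounded above in $x$. Hence
$$\theta\cdot x\le(1-cd^{-2})\lambda(\theta)\mu(x)\qquad(x\in\mathbb R^d).$$

By the definition of criticality, this inequality extends to all positive multiples of $\theta$. Since $\theta$ was an arbitrary critical vector, $\nu\le(1-cd^{-2})\mu$. This proves the lower bound and shows that $\mu$ is a norm. ∎

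## 5. Shortcuts are rare

For a weighted non-backtracking path $(\gamma,t)$ and indices $i<j$, define
$$Y_{ij}=e^{\lambda(T_j-T_i)}\sum_\eta z^{|\eta|}.$$
The sum is over self-avoiding paths $\eta$ from $\gamma_i$ to $\gamma_j$ whose length satisfies $0\le|\eta|\le2L$ and $|\eta|+j-i\ge4$.

If $\gamma_i=\gamma_j$, then $j-i\ge4$, and the path of length zero contributes. Therefore
$$\gamma_i=\gamma_j\quad\Longrightarrow\quad Y_{ij}\ge1.\tag{11}$$

**Lemma 7.** $\displaystyle\sum_{\ell=1}^{2L}\int\min(1,Y_{0\ell})\,dM_\ell\le\frac{C(\log d)^{4\beta}}{d^2}.$

*Proof.* Put
$$Y^{\ell,k}=e^{\lambda T_\ell}z^k\mathcal N_k(\gamma_\ell)=e^{V_\ell}g_k(\gamma_\ell),\qquad J_{\ell,k}=\int\min(1,Y^{\ell,k})\,dM_\ell.$$
By parity, it suffices to bound the sum of $J_{\ell,k}$ over $1\le\ell\le2L$ and $0\le k\le2L$ with $\ell+k=2m$ and $m\ge2$.

*Case $m\le\sqrt d$.* We first claim that
$$\sum_xe^{\theta\cdot x}\mathcal N_\ell(x)\mathcal N_k(x)\le(2m-1)!!\,S^m\le(mS)^m.\tag{12}$$
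A path of length $\ell$ to $x$, followed by a reversed path of length $k$ to $x$, is a closed walk. Its $2m$ steps can be matched in pairs of opposite steps, and there are $(2m-1)!!$ matchings of the positions.

Fix a matching and sum over the steps. A pair with exactly one member among the first $\ell$ positions contributes $\sum_ue^{\theta\cdot u}=S$. Every other pair contributes $2d\le S$. This proves (12).

Now take $s=1-1/\log d$ and use $\min(1,Y)\le Y^s$. Hölder's inequality, (12), the bound $z^2S\le2/d$ and Lemma 4 give
$$J_{\ell,k}\le(\mathbb Ee^{sX})^\ell\,m_\ell^{1-s}\Big(\frac{2m}d\Big)^{ms}\le2\Big(\frac{Cm(\log d)^{2\beta}}d\Big)^m.$$
The expression in the last parentheses is at most $1/2$, and each $m$ corresponds to at most $2m$ pairs $(\ell,k)$. So this case contributes at most
$$\Big(\frac{C(\log d)^{2\beta}}d\Big)^2\sum_{m\ge2}4m^3\,2^{-(m-2)}\le\frac{C(\log d)^{4\beta}}{d^2}.$$

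*Case $m>\sqrt d$.* Put $y=\frac12c_1\min(m,d)$. Since $\max(k,\ell)\ge m$, Lemma 6(a,b) gives $\sum_xg_\ell(x)g_k(x)\le Ce^{-2y}$. Hence
$$J_{\ell,k}\le M_\ell(V>y)+Ce^{-y}.$$
As $\ell\le\min(2m,2L)$, both $y^2/(\ell\log^2d)$ and $y/\log d$ are at least $c\log^2d$. By Lemma 6(c), $J_{\ell,k}\le Ce^{-c\log^2d}$. There are at most $Cd^4$ pairs $(\ell,k)$, so this case contributes $o(d^{-2})$. ∎

## 6. The spine

A *block* is a weighted non-backtracking path of length $L$, considered up to translation. Thus $\Pi$ is a probability law on blocks.

- A block is *regular* if $|\theta\cdot(\gamma_k-\gamma_0)-hk|\le W$ and $|\lambda T_k-hk|\le W$ for all $k\le L$.
- An ordered pair of blocks is *compatible* if its concatenation is non-backtracking and satisfies $\sum_{0\le i<j\le2L}Y_{ij}<1$.
- A block $B$ is *good* if it is regular and $\Pi\{B':(B,B')\text{ is compatible}\}\ge9/10$.

**Lemma 8.** $\Pi(\text{good})=1-o(1)$.

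*Proof.* We have $W^2/(L\log^2d)\ge\log^2d$. By Lemma 6(c) and a union bound, a block is regular with probability $1-o(1)$.

By (10), two independent blocks backtrack at their junction with probability at most
$$C\sum_u(ze^{\theta\cdot u})(ze^{-\theta\cdot u})\le C/d.$$
Off this event, the law of their concatenation is at most $4M_{2L}$. If $\sum Y_{ij}\ge1$, then $\sum\min(1,Y_{ij})\ge1$. By Markov's inequality, (10) and Lemma 7, the pair is therefore incompatible with probability at most
$$C/d+CL(\log d)^{4\beta}d^{-2}=o(1).$$
Applying Markov's inequality to the conditional probability given the first block finishes the proof. ∎

We now define a random weighted path $(\xi,t)$ of length $n$, made of blocks $B_1,\dots,B_N$. Its starting point $\xi_0$ is uniform on
$$\mathcal C=4Le_1+\{0,1\}^d$$
and independent of the blocks.

Let $\mathcal A_1$ be the set of good blocks. Given $B_1,\dots,B_j$, put $U_j=\sum_{i\le j}(V(B_i)-\Delta)$ and
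$$\mathcal A_{j+1}=\{B:\ B\text{ is good},\ (B_j,B)\text{ is compatible},\ (V(B)-\Delta)U_j\le0\}.$$
Each $B_j$ is sampled from $\Pi$ conditioned on $\mathcal A_j$.

If $j=1$ or $B_{j-1}$ is good, then Lemmas 6(a,d) and 8 give
$$M_L(\mathcal A_j)\ge\tfrac12-\tfrac1{10}-o(1)\ge\tfrac13.$$
So the construction is well defined. With respect to counting measure on paths times $F^{\otimes n}$, the spine has density
$$f=2^{-d}\mathbf 1_{\{\xi_0\in\mathcal C\}}\prod_{j=1}^Nf_j,\qquad f_j=\frac{\mathbf 1_{\{B_j\in\mathcal A_j\}}e^{-V(B_j)}}{M_L(\mathcal A_j)}\le3e^{-V(B_j)}.\tag{13}$$
Here we set $f_j=0$ if $j\ge2$ and $B_{j-1}$ is not good. Call a weighted path *admissible* if $f>0$ at it.

Call an unweighted path $\gamma$ *steady* if it is self-avoiding and
$$\begin{aligned}\tfrac h2(j-i)\le\theta\cdot(\gamma_j-\gamma_i)&\le2h(j-i)&&\text{whenever }j-i\ge L,\\ |\theta\cdot(\gamma_j-\gamma_i)|&\le2hL&&\text{whenever }|j-i|\le L.\end{aligned}\tag{14}$$
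Subpaths of steady paths are steady.

**Lemma 9.** *Every admissible $(\xi,t)$ has the following properties.*

*(a) $|V_i-i\Delta/L|\le5W$ and $t_i\le d$ for all $i$.*

*(b) The path $\xi$ is steady.*

*(c) Let $k\ge1$. In any interval of indices of length at most $8kL$, the sum of $Y_{ij}$ over pairs with $0<j-i\le8L$ is at most $Ck$.*

*Proof.* (a) Regularity gives $|V(B_j)-\Delta|\le2W+\Delta$. The increment $U_{j+1}-U_j$ never has the same strict sign as $U_j$, so $|U_j|\le2W+\Delta$ by induction. Within a block, $V_i$ differs by at most $2W$ from its value at the start of the block. Therefore
$$|V_i-i\Delta/L|\le4W+2\Delta\le5W.$$
Regularity also gives $t_i\le\lambda t_i\le2W+h\le d$.

(b) Adding the regularity errors over blocks gives, for $i\le j$,
$$|\theta\cdot(\xi_j-\xi_i)-h(j-i)|\le\big((j-i)/L+3\big)W.$$
Since $W=o(L)$ and $h\ge c$, (14) follows.

If $j-i\ge L$, then $\xi_i$ and $\xi_j$ have different heights. If $0<j-i\le L$, both indices lie in the union of two consecutive blocks, and $\xi_i\ne\xi_j$ by compatibility and (11). So $\xi$ is self-avoiding.

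(c) By compatibility, pairs with $j-i\le L$ contribute at most $Ck$.

Suppose $L<j-i\le8L$. By (14) and $\theta_1\le\log d$, every path from $\xi_i$ to $\xi_j$ has at least $hL/(2\log d)\ge d$ steps. Part (a) and Lemma 6(b) give
$$Y_{ij}\le e^{V_j-V_i}\sum_{\ell=d}^{2L}g_\ell(\xi_j-\xi_i)\le CLe^{11W-c_1d}.$$
There are at most $CkL^2$ such pairs, and $W=o(d)$. Their total contribution is at most $k$. ∎

## 7. Planting the spine barely changes the environment

Let $\tau_\gamma$ be the sequence of edge weights along $\gamma$, and define
$$Z=\sum_\gamma f(\gamma,\tau_\gamma),$$
where the sum is over paths of length $n$.

For admissible $(\xi,t)$, let $\mathbb P^{\xi,t}$ be the law under which the edges of $\xi$ have weights $t$ and all other weights are i.i.d. with law $F$. Admissible paths are self-avoiding. Hence, for every nonnegative function $\Phi$ of the environment,
$$\mathbb E[Z\Phi]=\sum_\xi\int f(\xi,t)\,\mathbb E^{\xi,t}[\Phi]\,F^{\otimes n}(dt).\tag{15}$$
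In particular, $\mathbb EZ=1$.

**Proposition 10.** $\mathbb E(Z-1)^2\le e^{-cd}$.

Fix an admissible $(\xi,t)$ for the rest of this section. The symbols $T_i,V_i,Y_{ij}$ now refer to $(\xi,t)$. For any path $\gamma$, write $V(\gamma)$ for the value of $V$ at $(\gamma,\tau_\gamma)$.

The $j$th block of $\gamma$ has vertices $\gamma_{(j-1)L},\dots,\gamma_{jL}$. Let $\mathcal R_k$ be the set of steady paths of length $kL$, with arbitrary starting point, each of whose $k$ blocks contains a vertex of $\xi$.

**Lemma 11.** *For every $k\ge1$,*
$$3^k\sum_{\gamma\in\mathcal R_k}\mathbb E^{\xi,t}e^{-V(\gamma)}\le e^{12W}.$$

*Proof.* Cut $\gamma\in\mathcal R_k$ at its first and last visits to $\xi$, say at $\xi_p$ and $\xi_q$. Since $\gamma$ is self-avoiding, the expectation factorizes over its edges.

The initial and final pieces have length at most $L$ and use no edge of $\xi$. For given $p,q$, summing over either piece therefore gives at most $\sum_{\ell\le L}m_\ell\le2(L+1)$. It remains to sum over the middle piece $\zeta$, whose length lies between $(k-2)L$ and $kL$.

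*Step 1: the middle piece advances along the spine.* By (14) for $\gamma$, any two heights on $\zeta$ differ by at most $2hkL$. By (14) for $\xi$, every vertex $\xi_i$ visited by $\zeta$ then satisfies
$$|i-p|\le4kL.\tag{16}$$

If $k\ge7$, then $\theta\cdot(\xi_q-\xi_p)\ge h(k-2)L/2>2hL$. In that case (14) for $\xi$ forces $q-p\ge(k-2)L/4$. If $k\le6$, then (16) gives $q-p\ge-24L$. In both cases $q-p\ge kL/4-26L$. By Lemma 9(a),
$$V_q-V_p\ge k\Delta/4-11W.\tag{17}$$

*Step 2: the weight of a middle piece.* Cut $\zeta$ at all its visits to $\xi$. Each resulting piece $\eta$ goes from some $\xi_i$ to some $\xi_j$ with $j\ne i$. It is either a single edge of $\xi$, or it uses no edge of $\xi$. In the second case call it an *excursion*.

Every block of $\gamma$ meets $\xi$, so an excursion has $|\eta|\le2L$. Its endpoints then differ in height by at most $4hL$, so $|i-j|\le8L$. Together with the segment of $\xi$ between its endpoints, it forms a cycle, so $|\eta|+|i-j|\ge4$. Thus, up to orientation, $\eta$ is one of the paths in the definition of $Y_{\min(i,j),\max(i,j)}$.

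Multiply the expected weight of each piece by $e^{V_j-V_i}$. The height terms cancel. For an edge of $\xi$, traversed in either direction,
$$e^{V_j-V_i}\,\mathbb E^{\xi,t}e^{-V(\eta)}=e^{\lambda(T_j-T_i)-\lambda|T_j-T_i|}\le1.$$
For an excursion,
$$e^{V_j-V_i}\,\mathbb E^{\xi,t}e^{-V(\eta)}=z^{|\eta|}e^{\lambda(T_j-T_i)}\le z^{|\eta|}e^{\lambda|T_j-T_i|}.$$
The inserted factors telescope, so
$$\mathbb E^{\xi,t}e^{-V(\zeta)}\le e^{-(V_q-V_p)}\prod_{\text{excursions }\eta}z^{|\eta|}e^{\lambda|T_j-T_i|}.\tag{18}$$

*Step 3: counting middle pieces.* Given $p$ and $q$, the path $\zeta$ is determined by its set of unoriented excursions. Indeed, suppose two middle pieces have the same excursions. The symmetric difference of their edge sets is then a subgraph of the path $\xi$ in which every degree is even, so it is empty. A self-avoiding path is determined by its edge set and its starting point.

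Moreover, $\zeta$ has at most one excursion for each unordered pair of endpoints. Summing (18) therefore gives
$$\sum_\zeta\mathbb E^{\xi,t}e^{-V(\zeta)}\le e^{-(V_q-V_p)}\prod_{i<j}(1+Y_{ij}),$$
where the product is over pairs in the interval (16) with $j-i\le8L$. By (17) and Lemma 9(c), the sum is at most $\exp(11W-k\Delta/4+Ck)$.

Finally, sum over $p,q$ and the two end pieces. The quantity in the lemma is at most
$$4(L+1)^2(n+1)^2\exp\big(11W+k(C-\Delta/4)\big).$$
This is at most $e^{12W}$, because $\Delta\to\infty$ and $\log n=O(\sqrt d)=o(W)$. ∎

*Proof of Proposition 10.* By (15) with $\Phi=Z$, it suffices to prove that $\mathbb E^{\xi,t}Z\le1+e^{-cd}$.

Only self-avoiding paths contribute to $Z$, and $\mathbb P^{\xi,t}$ is a product measure. Hence $\mathbb E^{\xi,t}Z$ is an iterated sum and integral of (13), over the starting point and the successive blocks. Each step has its own integration variable, distributed as the weight of the edge it crosses.

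Fix $I\subset\{1,\dots,N\}$, and consider the paths $\gamma$ whose blocks meeting $\xi$ are exactly those indexed by $I$. Call the maximal intervals of $I$ *runs*. For a run of $k$ blocks, with corresponding subpath $\gamma'$, replace the product of its factors $f_j$ by
$$3^ke^{-V(\gamma')}\mathbf 1_{\{\gamma'\in\mathcal R_k\}}.$$
By (13) and Lemma 9(b), this does not decrease the integrand. For $j\notin I$, keep both $f_j$ and the condition that block $j$ avoids $\xi$.

Now integrate from the last block to the first, treating each run together with the block before it. The following bounds hold uniformly in all earlier variables.

- A block that is outside $I$ and does not immediately precede a run contributes at most $1$. This is because its weights have law $F$ and $f_j$ is a probability density or zero.
- A block immediately preceding a run also has weights of law $F$. Its contribution with any specified endpoint is at most $3\max_xg_L(x)\le Ce^{-c_1d}$. By Lemma 11, this block and the run together contribute at most $Ce^{-c_1d+12W}$.
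- If $1\in I$, the first run and the sum over $\gamma_0$ together contribute at most $2^{-d}e^{12W}$. Otherwise the sum over $\gamma_0$ contributes $1$.

Since $W=o(d)$, a set $I$ with $b$ runs contributes at most $e^{-cdb}$. There are at most $N^{2b}$ such sets. As $\log N=O(\sqrt d)$,
$$\mathbb E^{\xi,t}Z\le\sum_{b\ge0}(N^2e^{-cd})^b\le1+e^{-cd/2}.\qquad∎$$

## 8. The upper bound in Theorem 1

Admissible paths exist, so (14) implies $\theta_1\ge h/2$. Every point of $\mathcal C$ therefore has height at least $2hL$. By (14) again, admissible paths stay at nonnegative height and end at height at least
$$R:=hn/2.$$

### Crossing one slab

Let $\mathcal P$ be the finite set of self-avoiding paths from $0$ with at most $3n$ steps, whose last vertex has height at least $R$ and whose other vertices have heights in $[0,R)$. Put
$$D=\min_{\gamma\in\mathcal P}T(\gamma).$$
Let $y$ be the endpoint of a minimizer, with ties broken by a fixed rule.

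Suppose a path from $0$ has at most $3n$ steps, stays at nonnegative height, and reaches height at least $R$. Stopping it and erasing loops produces a member of $\mathcal P$. Applying this to $\pi(0,ne_1)$ and using (4), we get
$$\|D\|_{L^2}\le Cn.\tag{19}$$

Let $(\xi,t)$ be admissible, and let $i$ be the first index with $\theta\cdot\xi_i\ge R$. Since $|\xi_0|_1\le5L$, we have $i\ge1$. By Lemma 9(a),
$$\lambda T_i=V_i+\theta\cdot(\xi_i-\xi_0)\le N\Delta+5W+R+\log d.$$

Realize $\mathbb P^{\xi,t}$ by overwriting the weights on $\xi$ in an i.i.d. environment. Choose $\pi(0,\xi_0)$ before overwriting. It has at most $15L$ steps and the new weights are at most $d$, so its expected time after overwriting is at most $CdL$. Follow this path and then the spine up to $\xi_i$. Since $\lambda\le d^C$,
$$\lambda\,\mathbb E^{\xi,t}D\le R+N\Delta+d^C.$$

By (15), the same bound holds for $\lambda\,\mathbb E[ZD]$. By Cauchy–Schwarz, Proposition 10 and (19),
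$$|\mathbb E[ZD]-\mathbb ED|\le Cne^{-cd}.$$
Consequently
$$\frac{\lambda\,\mathbb ED}R\le1+\frac{2\Delta}{hL}+\frac{d^C}n+d^Ce^{-cd}\le1+\varepsilon,\qquad\varepsilon:=\frac{(\log d)^{4\beta+8}}{d^2}.\tag{20}$$

### Crossing many slabs

In this step $d$ is fixed and $k\to\infty$. Put $x_0=0$. Let $(D_{k+1},y_{k+1})$ be the pair $(D,y)$ computed in the environment seen from $x_k$, and set $x_{k+1}=x_k+y_{k+1}$.

The first $k$ stages inspect only edges having an endpoint of height less than $\theta\cdot x_k$. The next stage inspects only edges whose endpoints both have height at least $\theta\cdot x_k$. So the pairs $(D_k,y_k)$ are i.i.d. The vector $y$ is bounded, and $v=\mathbb Ey$ satisfies $\theta\cdot v\ge R$.

Let $x_k'=\lfloor kv\rfloor+\lceil k^{2/3}\rceil(1,\dots,1)$. By Chebyshev's inequality, with probability tending to one we have $x_k'\ge x_k$ coordinatewise and $|x_k'-x_k|_1\le3dk^{2/3}$. On this event $\pi(x_k,x_k')$ depends only on uninspected edges. By (4), its conditional expected time is $O(k^{2/3})$.

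By the law of large numbers, $T(0,x_k')/k$ is at most $\mathbb ED$ plus a term tending to $0$ in probability. Since $x_k'/k\to v$, we obtain $\mu(v)\le\mathbb ED$. Combining this with (20), we have shown that for every critical $\theta$ there is $v\ne0$ with
$$\lambda(\theta)\mu(v)\le(1+\varepsilon)\,\theta\cdot v.\tag{21}$$

### Duality

Let $x\ne0$. Since $\mu$ is a norm, there is $\theta'\ne0$ with $\theta'\cdot x=\mu(x)$ and $\theta'\cdot v\le\mu(v)$ for all $v$. Choose $s>0$ such that $s\theta'$ is critical. Then (21) gives $\lambda(s\theta')\le(1+\varepsilon)s$. Therefore
$$\nu(x)\ge\frac{s\theta'\cdot x}{\lambda(s\theta')}\ge\frac{\mu(x)}{1+\varepsilon}.$$
This completes the proof of Theorem 1, with $A=4\beta+8$. ∎

## 9. Proofs of the corollaries

The function $\lambda(\theta)$ is increasing in $S(\theta)$. Hence
$$\nu(e_1)=\max_{\rho>0}\frac\rho{\lambda(\rho e_1)}.$$
Put $P=P(\rho)=2d+e^\rho$, so that $S(\rho e_1)=P-2+e^{-\rho}$. By (7), $1/z(\rho e_1)=P+O(1)$ uniformly in $\rho>0$.

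The function $G(\rho)=\log(\rho/P)$ satisfies $G''\le-\rho^{-2}$. Its derivative vanishes when $(\rho-1)e^\rho=2d$, that is, at $\rho_0=w+1$. At this point
$$e^{\rho_0}=\frac{2d}w,\qquad P(\rho_0)=\frac{2d(w+1)}w,\qquad e^{G(\rho_0)}=\frac w{2d}.\tag{22}$$
The equation $w+\log w=\log(2d)-1$ gives
$$w=\log d-\log\log d+\log2-1+o(1).$$

*Proof of Corollary 2.* (a) Split the integral (6) at $y=\sqrt\lambda$. Under (1) this gives $\phi(\lambda)=(a/\lambda)(1+O(1/\log\lambda))$. Hence $\lambda(\rho e_1)=aP(1+O(1/\log d))$ uniformly in $\rho$. By (22) and Theorem 1,
$$2ad\,\mu(e_1)=w\big(1+O(1/\log d)\big)=w+O(1).$$

(b) The same argument applies with $o$ in place of $O$.

(c) Now (6) gives $\phi(\lambda)=a\lambda^{-1}+2a_2\lambda^{-2}+O(\lambda^{-3})$. Therefore
$$\frac{\lambda(\theta)}a=\frac1{z(\theta)}+\frac{2a_2}{a^2}+O(1/d).$$
By (7), $1/z(\rho e_1)=S(\rho e_1)-2d/P+O(1/d)$. It follows that, uniformly in $\rho>0$,
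$$\log\frac{a\rho}{\lambda(\rho e_1)}=G(\rho)+H(\rho)+O\Big(\frac{e^{-\rho}}d+\frac1{d^2}\Big),\qquad H(\rho)=\frac1P\Big(2-\frac{2a_2}{a^2}+\frac{2d}P\Big).$$
Both $H$ and $H'$ are $O(1/d)$.

Since $G$ is concave and $G(\rho_0\pm1)\le G(\rho_0)-c/\log^2d$, the left side attains its maximum in $|\rho-\rho_0|\le1$. On this interval $e^{-\rho}=O((\log d)/d)$, and
$$(G+H)(\rho)-(G+H)(\rho_0)\le\frac{C|\rho-\rho_0|}d-\frac{c(\rho-\rho_0)^2}{\log^2d}\le\frac{C\log^2d}{d^2}.$$
Consequently
$$2ad\,\nu(e_1)=w\big(1+H(\rho_0)+O(d^{-2}\log^2d)\big).$$
Substitute (22) and apply Theorem 1 with $A=12$. ∎

*Proof of Corollary 3.* Dominated convergence in (6) gives $\phi(\lambda)\sim a\Gamma(1+\alpha)\lambda^{-\alpha}$. By (7), uniformly in $\theta$,
$$\lambda(\theta)=(1+o(1))\big(a\Gamma(1+\alpha)S(\theta)\big)^{1/\alpha}.$$
The first assertion now follows from Theorem 1.

For the axis it suffices to show that $\max_{\rho>0}\rho P^{-1/\alpha}\sim(2d)^{-1/\alpha}\log d$. The choice $\rho=\log d-\log\log d$ gives the lower bound. The inequality $P\ge\max(2d,e^\rho)$ gives the upper bound $(2d)^{-1/\alpha}(\log(2d)+\alpha)$.

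For $\alpha=1$, the unit ball of the approximating norm is
$$\{x:\theta\cdot x\le aS(\theta)\text{ for all }\theta\}.$$
Writing $x=2ay$, the condition becomes $\sum_i\sup_s(sy_i-\cosh s)\le0$. The supremum equals $y_i\operatorname{arsinh}y_i-\sqrt{1+y_i^2}$, so the ball is $2a\mathcal O_d$. ∎
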